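# Counting subgroups, maps and covers with a prescribed symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottinelli, Grave de Peralta and Kolpakov showed that in a free product of cyclic groups, other than the infinite dihedral group, every finite group $A$ occurs as $N(H)/H$ for at least $n^{cn}$ conjugacy classes of free subgroups $H$ of index at most $n$. We replace this bound by an asymptotic formula with an explicit constant. The formula holds for free products of finite and free groups, and for cocompact Fuchsian groups, and it determines exactly which large indices occur. We also determine which finite groups occur in an arbitrary finitely generated virtually free group. For virtually free groups without finite normal subgroups, we find the exact growth exponent.

## 1. Introduction

Throughout, $G$ is a finitely generated group and $A$ is a finite group of order $a$. Let $f_{G,A}(n)$ be the number of conjugacy classes of torsion-free subgroups $H\le G$ of index $n$ with $N_G(H)/H\cong A$. For suitable $G$, this counts the maps, hypermaps, triangulations, pavings or covers of size $n$ whose full automorphism group is $A$.

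Here *virtually free* means having a non-abelian free subgroup of finite index. Torsion-free subgroups of such a group are free. Following [BGK], $G$ is *telescopic* if every finite group is $N_G(H)/H$ for some $H$ of finite index. It is *freely telescopic* if $H$ can always be taken free.

### Previous results

* Bottinelli, Grave de Peralta and Kolpakov [BGK] proved that free products of at least two non-trivial cyclic groups, except $C_2*C_2$, are freely telescopic. They also proved $\sum_{k\le n}f_{G,A}(k)\ge n^{cn}$ for large $n$, with an unspecified $c>0$.
* Jones [J] realised every finite group infinitely often in every hyperbolic triangle group. He noted that a theorem of Belolipetsky and Lubotzky [BL, Theorem 3.1] makes every finitely generated large group telescopic. That theorem also gives free telescopicity for virtually free groups with no non-trivial finite normal subgroup.
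* When no symmetry is prescribed, asymptotic formulas are known for free subgroups of virtually free groups [M1], for subgroups of free products [M2], and for subgroups of Fuchsian groups [MS] (see also [LS]). Schlage-Puchta [SP] proved that the subgroup growth exponent of a virtually free group is rational. The indices of torsion-free subgroups of Fuchsian groups were determined in [EEK].
* Results on particular symmetries include the asymptotic enumeration of reflexible maps [DN] and the existence of asymmetric uniform unicellular dessins [O].

To my knowledge, for general $A$ even the growth exponent of $f_{G,A}$ had not been determined.

### New results

Consider two families of groups.

**(I)** $G=Q_1*\dots*Q_s*F_r$, where $Q_i$ is finite of order $q_i\ge2$ and $F_r$ is free of rank $r\ge 0$. Put $\gamma=r-1$.

**(II)** $G=\langle x_1,\dots,x_s,u_1,v_1,\dots,u_g,v_g\mid x_i^{q_i},\ x_1\cdots x_s\prod_j[u_j,v_j]\rangle$ with $q_i\ge 2$. Put $Q_i=C_{q_i}$ and $\gamma=2g-2$.

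In both cases assume that
$$\mu:=\gamma+\sum_i(1-1/q_i)>0 .$$
Family (I) contains all the free products of cyclic groups mentioned above. Family (II) consists of the cocompact Fuchsian groups.

Let $\nu_{i,k}$ be the number of pairs consisting of a subgroup $U\le Q_i$ of order $k$ and an embedding $U\to A$. If $Q_i$ is cyclic and $k\mid q_i$, this is the number of elements of order $k$ in $A$. Put
$$\delta_i=\gcd\{q_i/k:\nu_{i,k}>0\}.$$

In case (I), put $\kappa=1$, and call $m$ *admissible* if every $\delta_i$ divides $m$.

In case (II), let $\Lambda$ be the group of all $(\psi,\sigma,\tau_1,\dots,\tau_s)\in\operatorname{Hom}(A,\mathbb C^\times)\times\{\pm1\}^{s+1}$ such that
$$\psi(x)=\sigma\,\tau_i^{\,q_i/(\delta_i|x|)}\qquad\text{for all $i$ and all $x\in A$ with }x^{q_i}=1,\tag{1}$$
where $|x|$ is the order of $x$. Put $\kappa=|\Lambda|$. Call $m$ *admissible* if every $\delta_i$ divides $m$ and $\sigma^{sm}\prod_i\tau_i^{m/\delta_i}=1$ throughout $\Lambda$. The admissible $m$ are then the multiples of either $\operatorname{lcm}(\delta_i)$ or $2\operatorname{lcm}(\delta_i)$.

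**Theorem A (asymptotic formula).** *In cases (I) and (II), $f_{G,A}(n)=0$ unless $n=am$ with $m$ admissible. As $n\to\infty$ through these values,*
$$f_{G,A}(n)\sim\frac{\kappa\,a}{|\operatorname{Aut}A|}\Big(\frac{2\pi n}{a}\Big)^{\gamma/2}\Big(\frac ne\Big)^{\mu n/a}\prod_{i=1}^s\frac{\delta_i}{\sqrt{q_i}}\exp\Bigg(\frac1{aq_i}\bigg(\sum_{k\ge2}k\,\nu_{i,k}\,n^{1/k}-\frac{\nu_{i,2}^2}{2}\bigg)\Bigg).$$

For example, take $G=C_2*\mathbb Z$ and let $A$ have $\nu\ge1$ involutions. For $a\mid n$, the number of oriented maps with $n$ darts and automorphism group $A$ is asymptotic to
$$\frac{a}{\sqrt2\,|\operatorname{Aut}A|}\Big(\frac ne\Big)^{n/(2a)}\exp\Big(\frac{\nu\sqrt n}{a}-\frac{\nu^2}{4a}\Big).$$
For the $(2,3,7)$ triangle group and $A=C_2$, the condition is $84\mid n$, and the formula gives $\frac{2\sqrt{42}}{\pi n}(n/e)^{n/84}e^{\sqrt n/2-1/8}$.

**Theorem B (classification).** *Let $G$ be virtually free. Then $A\cong N_G(H)/H$ for some free subgroup $H$ of finite index if and only if the centre $Z(G)$ embeds in $Z(A)$. In that case $\sum_{k\le n}f_{G,A}(k)\ge n^{cn}$ for some $c>0$ and all large $n$.*

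*In particular, a finitely generated group is freely telescopic if and only if it is virtually free and has trivial centre.*

For instance, the free subgroups of finite index in $\mathrm{SL}_2(\mathbb Z)$ realise exactly the finite groups whose centre has even order.

Call a homomorphism *smooth* if its kernel is torsion-free. Write $b_1$ for the first Betti number.

**Theorem C (growth exponent).** *Let $G$ be virtually free with no non-trivial finite normal subgroup. Let $N$ range over the finite-index subgroups that have a smooth homomorphism to $A$, and put*
$$\delta=\gcd_N\,[G:N],\qquad\alpha=\sup_N\frac{b_1(N)-1}{[G:N]} .$$
*The supremum is attained, so $\alpha$ is rational. We have $f_{G,A}(n)=0$ unless $a\delta\mid n$, and for all large multiples $m$ of $\delta$,*
$$\log f_{G,A}(am)=\alpha\, m\log m+O(m).$$

Taking $N$ free shows that $\alpha\ge-\chi(G)>0$, where $\chi$ is the rational Euler characteristic. Unlike in Theorem A, the inequality can be strict. For $G=(C_2\times F_2)*\mathbb Z$ and $A=C_2$, taking $N=G$ gives $\alpha\ge2>3/2=-\chi(G)$.

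## 2. Counting tools

Call a function *standard of exponent $\mu$* if it has the form
$$M(m)=c\,m^\beta(bm)^{\mu m}\exp\Big(\sum_{k\ge2}b_km^{1/k}\Big),$$
where $b,c>0$, the other parameters are real, and the sum is finite. Then $M(m-1)/M(m)=O(m^{-\mu})$.

Let $P(z)=\sum_{d\mid q}c_dz^d$ with $c_d\ge0$ and $c_q>0$. Put $\delta=\gcd\{d:c_d>0\}$ and $x=(m/(qc_q))^{1/q}$, and set $c_{q/2}=0$ if $q$ is odd. The function
$$M_P(m)=\frac{\delta}{\sqrt{2\pi qm}}\;x^{-m}\exp\Big(P(x)-\frac{c_{q/2}^2}{8c_q}\Big)$$
is standard of exponent $-1/q$. Part (a) of the next lemma is classical; compare [M3].

**Lemma 1.**

(a) *The coefficient $[z^m]e^{P}$ vanishes if $\delta\nmid m$, and is asymptotic to $M_P(m)$ along the multiples of $\delta$.*

(b) *Let $\tilde P=\sum\tilde c_dz^d$ with $|\tilde c_d|\le c_d$. Then $[z^m]e^{\tilde P}=O(M_P(m))$. It is $o(M_P(m))$ unless $\tilde P(z)=P(\zeta z)$ for some $\zeta$ with $|\zeta|=1$.*

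*Proof.* (a) Let $y>0$ solve $yP'(y)=m$, so that $y\sim x$. Apply the saddle-point formula for exponentials of aperiodic polynomials [FS, Corollary VIII.2] in the variable $z^\delta$. For $\delta\mid m$ it gives
$$[z^m]e^P\sim\frac{\delta\, e^{P(y)}y^{-m}}{\sqrt{2\pi\sum_d d^2c_dy^d}}\sim\frac{\delta\, e^{P(y)}y^{-m}}{\sqrt{2\pi qm}} .$$
The function $F(t)=P(xe^t)-mt$ has its minimum at $t_0=\log(y/x)=o(1)$, and $F''\sim qm$ uniformly between $0$ and $t_0$. Also $F'(0)=\frac q2c_{q/2}x^{q/2}+O(m^{1/3})$. Hence
$$F(0)-F(t_0)=(1+o(1))\frac{F'(0)^2}{2qm}\longrightarrow \frac{c_{q/2}^2}{8c_q}.$$

(b) The first claim follows by comparing coefficients. If no such $\zeta$ exists, compactness gives $\eta>0$ with $\sum_d(c_d-\operatorname{Re}\tilde c_d\zeta^d)\ge\eta$ on the unit circle. Each summand is non-negative, so $\operatorname{Re}\tilde P(y\zeta)\le P(y)-\eta y$ for $y\ge1$. Apply Cauchy's estimate on $|z|=y$. ∎

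**Lemma 2.** *Suppose that $1+\sum_{m\ge1} w_mz^m=\exp\sum_{m\ge1} t_mz^m$ as complex formal series, and that $w_m=O(M(m))$ with $M$ standard of exponent $\mu>0$. Then $t_m=w_m+o(M(m))$.*

*Proof.* Choose $k_0$ such that $\mu k_0>1$ and $\log M$ is convex on $[k_0,\infty)$. For $k_0\le k\le m-k_0$,
$$M(k)M(m-k)\le M(k_0)M(m-k_0)=O(m^{-\mu k_0}M(m)).$$
The boundedly many other products with $0<k<m$ are $O(m^{-\mu}M(m))$. Thus $\sum_{0<k<m}M(k)M(m-k)=o(M(m))$.

Differentiating the series gives $|t_m-w_m|\le\sum_{0<k<m}|t_k||w_{m-k}|$. Induction now yields $t_m=O(M(m))$, and the claim follows. ∎

### Bisets

A *biset* will mean a finite $G\times A$-set $X$ on which $A$, and every finite subgroup of $G$, acts freely. Its *degree* is $|X|/a$.

The point stabilisers in transitive bisets of degree $m$ are exactly the graphs of the smooth homomorphisms $\varphi:N\to A$ with $[G:N]=m$. Call such $(N,\varphi)$ a *pair of degree $m$*.

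Let $w_A(m)$ be the sum of $1/|\operatorname{Aut}X|$ over the isomorphism classes of bisets of degree $m$. Let $t_A(m)$ be the same sum over the transitive ones. A transitive $X$ has $|X|/|\operatorname{Aut}X|$ distinct point stabilisers. Together with decomposition into orbits, this gives
$$t_A(m)=\frac{\#\{\text{pairs of degree }m\}}{am},\qquad 1+\sum_{m\ge1}w_A(m)z^m=\exp\sum_{m\ge1}t_A(m)z^m.\tag{2}$$

**Lemma 3.** *Let $\mu>0$. Suppose that $G$ has at most $k^{\mu k}e^{O(k)}$ subgroups of index $k$, and that $t_B(m)\le(|B|^mm!)^\mu e^{O(\sqrt m)}$ for every proper subgroup $B<A$. Then, for some $c>0$,*
$$f_{G,A}(am)=\frac a{|\operatorname{Aut}A|}\,t_A(m)+O\big((a^mm!)^\mu e^{-cm}\big).$$

*Proof.* Call a pair *good* if $\varphi$ is onto and $N=N_G(\ker\varphi)$. Each class counted by $f_{G,A}(am)$ contains $m$ subgroups, so it accounts for $m|\operatorname{Aut}A|$ good pairs. It remains to bound the number of other pairs.

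By hypothesis and (2), at most $2^{-\mu m}(a^mm!)^\mu e^{O(\sqrt m)}$ pairs are not surjective.

For each remaining pair, $H=\ker\varphi$ has index $n=am$, and $E=N_G(H)/H$ has order at least $2a$. Each such $H$ comes from at most $n^a$ pairs. We claim that $E$ has a subgroup $B$ with $|B|\ge2a$ whose order is either prime or bounded in terms of $a$. This is clear if $|E|$ has a prime factor $\ge2a$. If it does not, then either some Sylow subgroup has a subgroup of order in $[2a,4a^2]$, or $|E|\le(2a)^{2a}$.

So $H$ is the kernel of a homomorphism $L\to B$, where $L$ has index $k=n/|B|\le m/2$, and $B$ is one of $O(n)$ groups. If $G$ has $d$ generators, then $L$ has at most $dk$ generators. Hence there are at most $|B|^{dn/|B|}\le2^{dn}$ homomorphisms $L\to B$. The remaining pairs therefore number at most $m^{\mu m/2}e^{O(m)}$. ∎

## 3. Proof of Theorem A for free products

In both cases (I) and (II), put
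$$P_i(z)=\frac1{aq_i}\sum_{k\mid q_i}k\,\nu_{i,k}\,z^{q_i/k},\qquad \mathcal M_A(m)=(a^mm!)^{\gamma+s}\prod_iM_{P_i}(m).$$
For $P_i$ and $n=am$, we have $x=n^{1/q_i}$ and $c_{q_i/2}^2/(8c_{q_i})=\nu_{i,2}^2/(2aq_i)$. Also $a^mm!\sim\sqrt{2\pi m}\,(n/e)^m$. So the formula in Theorem A says precisely that
$$f_{G,A}(am)\sim\frac{\kappa\, a}{|\operatorname{Aut}A|}\,\mathcal M_A(m).$$
The function $\mathcal M_A$ is asymptotic to a standard function of exponent $\mu$, and $\mathcal M_A(m)=(a^mm!)^\mu e^{O(\sqrt m)}$.

Clearly $f_{G,A}(n)=0$ unless $a\mid n$. By Lemma 3, it suffices to prove the following for every finite group $A$.

1. $G$ has at most $k^{\mu k}e^{O(k)}$ subgroups of index $k$.
2. $t_A(m)=0$ for inadmissible $m$.
3. $t_A(m)\sim\kappa\,\mathcal M_A(m)$ along admissible $m$.

Assume case (I). We have
$$|\operatorname{Hom}(Q_i,S_k)|=k!\,[z^k]\exp\sum_{U\le Q_i}\frac{z^{[Q_i:U]}}{[Q_i:U]}.$$
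By Lemma 1 this is at most $k!^{1-1/q_i}e^{O(k)}$. Since $G$ has at most $|\operatorname{Hom}(G,S_k)|/(k-1)!$ subgroups of index $k$, statement 1 follows.

Fix a free $A$-set with $m$ orbits. Its automorphism group $W=A\wr S_m$ has order $a^mm!$, and the set carries $|W|\,w_A(m)$ biset structures. Applying (2) to $Q_i$ in place of $G$ shows that it carries $|W|\,[z^m]e^{P_i}$ biset structures for $Q_i$. Every finite subgroup of $G$ is conjugate into a free factor. Therefore
$$w_A(m)=|W|^{r+s-1}\prod_i[z^m]e^{P_i}.$$
Statements 2 and 3 now follow from Lemmas 1 and 2. ∎

## 4. Proof of Theorem A for Fuchsian groups

We follow the character method of [LS] and [MS], but we need it with complex weights on the cycles.

For a partition $\lambda\vdash m$, let $\chi^\lambda$ be the corresponding irreducible character of $S_m$, and put $D_\lambda=\chi^\lambda(1)$. Let $\lambda'$ be the transpose of $\lambda$, and let $\bar\lambda$ be $\lambda$ without its first row. If $k=|\bar\lambda|\le\lambda_1$, then counting the standard tableaux whose first row begins $1,\dots,k$ gives
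$$D_\lambda\ge\binom{\lambda_1}{k}D_{\bar\lambda}.\tag{3}$$

Fix $q\ge2$ and complex numbers $\theta=(\theta_d)_{d\mid q}$. For a permutation $\pi$ with $\pi^q=1$, let $\theta(\pi)$ be the product of $\theta_d$ over its cycles, where $d$ is the cycle length. Put
$$s_\lambda(\theta)=\frac1{m!}\sum_{\pi\in S_m,\ \pi^q=1}\theta(\pi)\chi^\lambda(\pi).$$
This is the Schur function under the specialisation $p_d\mapsto\theta_d$ for $d\mid q$, and $p_d\mapsto0$ otherwise. Say that a polynomial $P$ as in Lemma 1 *dominates* $\theta$ if $|\theta_d|/d\le c_d$ for all $d$.

The next lemma is a weighted analogue of [MS, Theorem B(ii)].

**Lemma 4.** *Let $P$ dominate $\theta$. There is a constant $C$ such that, for all $m\ge 1$ and $\lambda\vdash m$, with $k=m-\max(\lambda_1,\lambda_1')$:*

(a) $|s_\lambda(\theta)|\le D_\lambda^{1/q}M_P(m)\exp(Cm^{1-1/(2q)})$;

(b) $|s_\lambda(\theta)|\le C^kD_\lambda^{1/q}M_P(m)$ *if* $1\le k\le m/4$.

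*Proof.* Rescale $z$ and $\theta$ so that $c_q=1/q$. Then $|\theta_q|\le 1$ and $M_P(m)=m!^{-1/q}e^{O(\sqrt m)}$.

(a) The Fomin–Lulov inequality [FL] states that if $\xi\vdash ql$ and $\pi$ consists of $l$ cycles of length $q$, then
$$|\chi^\xi(\pi)|\le l!\,q^l\big(D_\xi/(ql)!\big)^{1/q}.$$

Cells of $\lambda$ with the same hook length are pairwise incomparable. If there are $v$ of them, $\lambda$ contains a staircase of $v(v+1)/2$ cells, so $v\le\sqrt{2m}$. Thus at most $\sqrt{2m}$ partitions $\xi$ arise from $\lambda$ by removing a rim hook of a given length. They satisfy $\sum D_\xi\le D_\lambda$ by the branching rule. By Hölder's inequality,
$$\sum_\xi D_\xi^{1/q}\le(2m)^uD_\lambda^{1/q},\qquad u=\tfrac12(1-1/q).$$

Now let $\pi$ have $l_d$ cycles of length $d$ for each $d\mid q$, and put $l=l_q$. Remove the shorter cycles one at a time by the Murnaghan–Nakayama rule. This gives
$$|\chi^\lambda(\pi)|\le l!\,q^l\Big(\frac{D_\lambda}{(ql)!}\Big)^{1/q}\prod_{d<q}(2m)^{ul_d}.$$
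The class of $\pi$ has $m!/\prod_d d^{l_d}l_d!$ elements, and $m!/(ql)!\le\prod_{d<q}m^{dl_d}$. Summing over the classes, we obtain
$$|s_\lambda(\theta)|\le\Big(\frac{D_\lambda}{m!}\Big)^{1/q}\exp\Big(\sum_{d\mid q,\ d<q}c_d(2m)^um^{d/q}\Big).\tag{4}$$
Since $d/q\le1/2$, this proves (a).

(b) Transposing $\lambda$ amounts to replacing $\theta_d$ by $(-1)^{d-1}\theta_d$. So we may assume $\lambda_1=m-k$. Expanding the Jacobi–Trudi determinant along its first row and using Pieri's rule gives
$$s_\lambda=\sum_{j\ge0}(-1)^js_{(m-k+j)}\,s_{\bar\lambda/(1^j)}=\sum_\xi\pm\, s_{(m-|\xi|)}\,s_\xi .$$
Here $\xi$ runs over the at most $2^k$ partitions for which $\bar\lambda/\xi$ is a vertical strip. Put $l=|\xi|\le k$. Lemma 1(b) and (4) give, for a constant $C_1$,
$$|s_{(m-l)}(\theta)|\le C_1^{l+1}m^{l/q}M_P(m),\qquad|s_\xi(\theta)|\le C_1^l(D_\xi/l!)^{1/q}.$$
Finally, $D_\xi m^l/l!\le D_{\bar\lambda}m^k/k!\le2^kD_\lambda$ by (3). ∎

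Now let $G$ be as in (II), and choose weights $\theta^i=(\theta^i_d)_{d\mid q_i}$ for each $i$. Give an action $\rho:G\to S_m$ the weight $\prod_i\theta^i(\rho(x_i))$. Give a subgroup the weight of its coset action. Let $T_m(\theta)$ be $1/m$ times the total weight of the subgroups of index $m$.

We use the Frobenius formula. Let $E$ be a finite group and let $\mathcal C_1,\dots,\mathcal C_s$ be unions of conjugacy classes. Then the number of solutions of $x_1\cdots x_s\prod_{j\le g}[u_j,v_j]=1$ in $E$ with $x_i\in\mathcal C_i$ is
$$|E|^{2g-1}\sum_{\psi\in\operatorname{Irr}E}\psi(1)^{2-2g-s}\prod_i\sum_{x\in\mathcal C_i}\psi(x).\tag{5}$$

**Proposition 5.** *If $R_i$ dominates $\theta^i$ for each $i$, then*
$$T_m(\theta)=m!^{\gamma+s}\bigg(\sum_{\sigma=\pm1}\prod_i[z^m]\exp\Big(\sum_d\sigma^{d-1}\theta^i_d\frac{z^d}d\Big)+o\Big(\prod_iM_{R_i}(m)\Big)\bigg).$$

*Proof.* Let $W_m$ be $1/m!$ times the total weight of $\operatorname{Hom}(G,S_m)$. Weights are multiplicative over orbits, so $1+\sum W_mz^m=\exp\sum T_mz^m$. By Lemma 2, it suffices to prove the formula for $W_m$. By (5),
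$$W_m=m!^{\gamma+s}\sum_{\lambda\vdash m}D_\lambda^{-\gamma-s}\prod_is_\lambda(\theta^i).$$
The partitions $(m)$ and $(1^m)$ give the two main terms. We bound the rest of the sum, divided by $\prod_i M_{R_i}(m)$, using Lemma 4 and the identity $\gamma+s-\sum_i1/q_i=\mu$. Fix a small $\eta\in(0,1/16]$, and let $k$ be as in that lemma.

For $1\le k\le\eta m$ there are at most $2^{k+1}$ partitions with a given $k$, and $D_\lambda\ge(m/2k)^k$ by (3). They contribute at most
$$2\sum_{1\le k\le\eta m}\big(2C^s(2k/m)^\mu\big)^k.$$
This tends to $0$ by dominated convergence, provided $\eta$ satisfies $2C^s(2\eta)^\mu\le1/2$.

For $k>\eta m$, the degree $D_\lambda$ is exponentially large. If $\lambda_1,\lambda_1'\le m/8$, the hook formula gives $D_\lambda\ge m!/(m/4)^m\ge(4/e)^m$. If, say, $\lambda_1>m/8$, then $\lambda$ contains a partition with the same first row and $\lfloor\eta m\rfloor$ other cells. Then (3) gives $D_\lambda\ge2^{\lfloor\eta m\rfloor}$. There are $e^{O(\sqrt m)}$ partitions of $m$, and each contributes at most $D_\lambda^{-\mu}e^{o(m)}$. So this range also contributes $o(1)$. ∎

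We now prove statements 1–3 of Section 3. Statement 1 follows from Proposition 5 with all weights equal to $1$.

Let $[G:N]=m$. By [Si], $N$ has a presentation of the form (II), of some genus $g'$, with one generator of order $q_i/d$ for each $d$-cycle of each $x_i$ on $G/N$. We retain the generators of order $1$. If there are $s'$ cycles in all, the Riemann–Hurwitz formula reads
$$2g'-2+s'=m(\gamma+s).\tag{6}$$
Every torsion element of $N$ is conjugate to a power of one of these generators. So $\varphi:N\to A$ is smooth exactly when it preserves their orders.

**Statement 2.** Suppose that a smooth $\varphi$ exists. Every cycle length of $x_i$ then has the form $q_i/|x|$ with $x\in A$, so $\delta_i\mid m$. Take an element of $\Lambda$ and apply $\psi\circ\varphi$ to the long relation of $N$. By (1), this gives $\sigma^{s'}\prod_i\tau_i^{m/\delta_i}=1$. By (6), $s'\equiv sm\pmod 2$. Thus $m$ is admissible.

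**Statement 3.** For $\psi\in\operatorname{Irr}A$, let $\theta^\psi$ be the system of weights
$$\theta^{i,\psi}_d=\frac1a\sum_{x\in A,\ |x|=q_i/d}\psi(x).$$
Apply (5) to each $N$ with $E=A$, and use (2) and (6). This gives the exact formula
$$t_A(m)=\sum_{\psi\in\operatorname{Irr}A}\Big(\frac a{\psi(1)}\Big)^{m(\gamma+s)}T_m(\theta^\psi).$$
We have $\theta^{i,\psi}_{q_i}=\psi(1)/a$. So Proposition 5, with $R_i=\psi(1)P_i$, bounds the term of $\psi$ by $\psi(1)^{-\mu m}(a^mm!)^\mu e^{O(\sqrt m)}$. The non-linear characters are therefore negligible.

For linear $\psi$ we use $R_i=P_i$. The $i$-th factor of the main term indexed by $(\psi,\sigma)$ equals
$$\sigma^m[z^m]\exp\sum_d\sigma\,\theta_d^{i,\psi}z^d/d .$$
By Lemma 1(b), this is $o(M_{P_i}(m))$ unless $\sigma\theta_d^{i,\psi}=\zeta^d\nu_{i,q_i/d}/a$ for all $d$, for some $\zeta$ of modulus $1$. By the equality case of the triangle inequality, this condition means that
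$$\sigma\psi(x)=\zeta^{q_i/|x|}\quad\text{whenever }x^{q_i}=1.$$
Comparing $x$ with $x^{-1}$ shows that all these values are $\pm1$. Hence $\tau_i:=\zeta^{\delta_i}$ is $\pm1$, and it satisfies (1). Conversely, a sign $\tau_i$ satisfying (1) is determined by $(\psi,\sigma)$, and it makes the factor equal to $\sigma^m\tau_i^{m/\delta_i}[z^m]e^{P_i}$.

Thus, when every $\delta_i$ divides $m$,
$$t_A(m)=\mathcal M_A(m)\Big(\sum_\Lambda\sigma^{sm}\prod_i\tau_i^{m/\delta_i}+o(1)\Big).$$
For admissible $m$ the sum equals $\kappa$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### A mass formula

Write the virtually free group $G$ as the fundamental group of a finite graph of finite groups, with vertex groups $G_v$ and edge groups $G_\epsilon$. A biset for $G$ is equivalent to a family of bisets for the groups $G_v$, together with a $G_\epsilon\times A$-isomorphism across each edge.

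The *type* of a biset is the family of isomorphism classes of these vertex bisets. Orbit counting gives, for any biset $Y$,
$$\sum_{X\text{ of the same type as }Y}\frac1{|\operatorname{Aut}X|}=\frac{\prod_\epsilon|\operatorname{Aut}_{G_\epsilon\times A}Y|}{\prod_v|\operatorname{Aut}_{G_v\times A}Y|}.\tag{7}$$

### Self-normalising subgroups

We repeatedly use the following observation: if $K\trianglelefteq G$, then $N_G(H)\le N_G(HK)$.

Let $K$ be any free normal subgroup of finite index in $G$, and put $R=C_G(K)$. Since $R\cap K=1$, the normal subgroup $R$ is finite. It contains $Z(G)$ and every finite normal subgroup of $G$. Write bars for images in $\bar G=G/R$. Then $\bar G$ has no non-trivial finite normal subgroup, so $\bar K$ has trivial centraliser. Roots are unique in $\bar K$, so an element centralising a finite-index subgroup of $\bar G$ centralises $\bar K$. Hence every finite-index subgroup of $\bar G$ has trivial centraliser.

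**Lemma 6.** *There is a free subgroup $B\le G$ of finite index such that $BK=G$ and $\bar B$ is self-normalising in $\bar G$.*

*Proof.* Let $\mu=-\chi(G)=\sum_\epsilon1/|G_\epsilon|-\sum_v1/|G_v|>0$. A free $Q$-set of size $n$ has $|Q|^{n/|Q|}(n/|Q|)!$ automorphisms. Apply (7), (2) and Lemma 2 with $A=1$. They show that $G$ has $(n/e)^{\mu n}n^{O(1)}$ free subgroups of index $n$ when $n$ is large and divisible by all $|G_v|$, and none when this divisibility fails. (This count is due to Müller [M1].)

A subgroup of index $j\ge 2$ has Euler characteristic $-j\mu$. It therefore contains at most $(n/(je))^{\mu n}n^{O(1)}$ of these free subgroups. Only finitely many subgroups contain $K$. Hence some free subgroup $F$ of finite index satisfies $FK=G$.

Identify $F$ with $\bar F$. The finite group $\Phi=N_{\bar G}(F)/F$ embeds in $\operatorname{Out}F$. The kernel of $\operatorname{Out}F\to\operatorname{Aut}(F^{\rm ab})$ is torsion-free [BT], so $\Phi$ acts faithfully on $\operatorname{Hom}(F,\mathbb Z)$. Choose a non-zero element of this lattice with trivial stabiliser, and reduce it modulo $p-1$ for a large prime $p$. This gives a non-trivial character $\psi:F\to\mathbb F_p^\times$ with trivial stabiliser in $\Phi$.

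Take a basis $x_1,x_2,\dots$ of $F$ with $\psi(x_1)\neq1$. Let $x_2$ act on $\mathbb F_p$ by $u\mapsto\psi(x_2)u+1$, and let every other $x_i$ act by $u\mapsto\psi(x_i)u$. The commutator $[x_1,x_2]$ acts as a non-trivial translation. So the image of $F$ contains all translations, and they form its unique Sylow $p$-subgroup.

Let $B$ be the stabiliser of $0$. It has index $p$ in $F$ and fixes no other point, so $N_F(B)=B$. Let $K'$ be the normal core of $F\cap K$ in $G$. For $p>[G:K']$ we have $BK'=F$, and hence $BK=G$.

Suppose that $g\in\bar G$ normalises $B$. Then it normalises $F$ and the core of $B$ in $F$. So it induces an automorphism of the affine image of $F$, which preserves the translation subgroup. The character $\psi$ describes the conjugation action of $F$ on that subgroup, whose automorphism group is abelian. Hence $g$ fixes $\psi$. It follows that $g\in F$, and then that $g\in B$. ∎

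### Realising a finite group many times

In the next two lemmas $G$ is any finitely generated group. We use Dixon's theorem [D] that almost all pairs of elements generate $\operatorname{Alt}(k)$. By simplicity, an epimorphism to $\operatorname{Alt}(k)$ remains surjective on any normal subgroup of index less than $k!/2$, for $k\ge5$. The use of a maximal subgroup in Lemma 7 follows [J].

**Lemma 7.** *Let $B\le G$ be self-normalising of finite index, with an epimorphism $\pi:B\to F_2$. Let $K'\le B$ be normal of finite index in $G$. Then there are a finite-index subgroup $N\le B$ that maps onto $F_2$, and a homomorphism $\varphi:N\to A$, such that*
$$NK'=B,\qquad\varphi(N\cap K')=A,\qquad N_G(\varphi^{-1}(A_0))=N\ \text{ for all }A_0\trianglelefteq A.$$

*Proof.* Let $B$ act through $\pi$ as $\operatorname{Alt}(k)$, with $k$ large, and let $N$ be a point stabiliser. Then $N$ is maximal in $B$ and $NK'=B$.

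The group $\pi(N)$ is free of rank $k+1$, and $\pi(N\cap K')$ has index at most $[B:K']$ in it. So some $a+1$ basis elements $y_0,\dots,y_a$ lie in one coset of $\pi(N\cap K')$. Map $y_1,\dots,y_a$ to the elements of $A$, and all other basis elements to $1$. This defines $\varphi$. The elements $y_0^{-1}y_j$ show that $\varphi(N\cap K')=A$.

For $H=\varphi^{-1}(A_0)$ we get $HK'=B$, so $N\le N_G(H)\le B$. If $H$ were normal in $B$, it would act trivially on the $k$ points. This would give $k!/2\le[B:H]\le ak$, which is false for large $k$. Hence $N_G(H)=N$. ∎

**Lemma 8.** *Let $H\le G$ have finite index, and suppose that $N=N_G(H)$ maps onto $F_2$. For large $k$, $H$ has at least $k!/5$ subgroups $H'$ of index $k$, pairwise non-conjugate in $G$, with $N_G(H')/H'\cong N/H$.*

*Proof.* By Dixon's theorem there are at least $k!/5$ epimorphisms $\rho:N\to\operatorname{Alt}(k)$ that are pairwise non-conjugate under $S_k$. Let $N_\rho$ be a point stabiliser and put $H_\rho=H\cap N_\rho$.

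The core $K'$ of $H$ in $G$ maps onto $\operatorname{Alt}(k)$, so $H_\rho K'=H$ and $[H:H_\rho]=k$. Hence any element of $G$ conjugating $H_\rho$ to $H_{\rho'}$ lies in $N$. Since $\rho(H_\rho)=\operatorname{Alt}(k-1)$ is self-normalising, we get $N_G(H_\rho)=N_\rho$. Moreover $N_\rho/H_\rho\cong N/H$.

If $H_\rho$ and $H_{\rho'}$ are conjugate in $G$, then $N_\rho$ and $N_{\rho'}$ are conjugate in $N$. So $\rho$ and $\rho'$ are conjugate under $S_k$. ∎

**Proof of Theorem B.** Write $Z=Z(G)$. This group is finite, so it meets a free subgroup $H$ trivially. It therefore embeds in the centre of $N_G(H)/H$.

Conversely, let $\iota:Z\to Z(A)$ be an embedding. Take $B$ from Lemma 6, and let $K'$ be the core of $B\cap K$ in $G$. Apply Lemma 7 in $\bar G$, and transport the result along $B\cong\bar B$. This gives $N\le B$ and $\varphi:N\to A$. Extend $\varphi$ by $\iota$ to $NZ=N\times Z$, and let $H$ be the kernel.

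The group $H$ projects isomorphically onto $\varphi^{-1}(\iota Z)\le N$. Thus $H$ is free, and $N_{\bar G}(\bar H)=\bar N$. So $NZ\le N_G(H)\le NR$. Since $\varphi(N\cap K')=A$, we also have $HK=G$.

If $x\in R$ normalises $H$, then $[x,H]\subseteq R\cap H=1$. So $x$ centralises $HK=G$, that is, $x\in Z$. Hence $N_G(H)=NZ$ and $N_G(H)/H\cong A$. Lemma 8 gives the lower bound $n^{cn}$.

Finally, a freely telescopic group has a free subgroup of finite index. If that subgroup were cyclic, every $N_G(H)/H$ would have a cyclic subgroup of bounded index, which is impossible. The last assertion of the theorem follows. ∎

**Remark.** Every finitely generated large group has a self-normalising finite-index subgroup that maps onto $F_2$, by [BL, Theorem 3.1] applied to the trivial group. Lemmas 7 and 8 therefore extend the bound $n^{cn}$ to all finitely generated large groups, if the subgroups are not required to be torsion-free.

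## 6. Proof of Theorem C

The vanishing statement is immediate from the definition of $\delta$.

### The upper bound

Let $\beta(X)$ be the total number of $G_\epsilon\times A$-orbits on a biset $X$, minus the total number of $G_v\times A$-orbits. Suppose that $X$ is transitive, with pair $(N,\varphi)$. These orbits are then the edges and vertices of the quotient of the Bass–Serre tree by $N$. So the quotient of $N$ by the subgroup generated by its torsion is free of rank $b_1(N)=\beta(X)+1$.

Record a type by the multiplicities of the transitive vertex bisets. The types are then the non-negative integer solutions of a homogeneous linear system (compare [SP]). By Gordan's lemma they form a finitely generated monoid. Its indecomposable elements are types of transitive bisets. Both $\beta$ and the degree are additive functions of the type. Hence $\alpha$ is attained, and $\beta(X)\le\alpha\deg X$ for every $X$.

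Let $Y$ have degree $m$. Each automorphism group on the right of (7) has order $\prod_jc_j^{k_j}k_j!$, where the $k_j\le m$ are the orbit multiplicities and the $c_j$ are bounded. Since $k!=m^ke^{O(m)}$ for $k\le m$, the right side of (7) is $m^{\beta(Y)}e^{O(m)}$. There are $m^{O(1)}$ types of degree $m$, and a transitive biset has at most $am$ automorphisms. Therefore
$$f_{G,A}(am)\le m^{\alpha m}e^{O(m)}.$$

### The lower bound

If $G$ is free, Theorem A applies. So assume that $G$ has torsion. We will take large covers of an optimal biset, and attach a bounded piece that adjusts the degree and destroys all symmetries outside $A$.

**Step 1: fixed data.** Let $Y_0$ be a transitive biset attaining $\alpha$, with pair $(N_0,\varphi_0)$ and degree $d$. Choose transitive bisets $Y_1,\dots,Y_l$, with repetitions allowed, such that the total degrees of their subfamilies represent all multiples of $\delta$ modulo $d$.

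Let $K_1$ be a free normal subgroup of finite index acting trivially on all the $Y_j$. Here $R=1$, so Lemma 6 gives a self-normalising free subgroup $B$ of finite index with $BK_1=G$. Let $x_1,\dots,x_b$ be a basis of $B$, and let $K_0$ be the core of $B\cap K_1$. Fix a prime $p>\max([G:K_0],a+1)$, and put
$$J=\langle x_1,x_2^p,\dots,x_b^p\rangle,\qquad w_j=x_2^{-j-1}x_1x_2^{j}\quad(1\le j\le a).$$
Then $JK_0=B$ and $JK_1=G$. Since $G$ has torsion, it fixes no point of a biset. So $J$ fixes no point of any $Y_j$.

The group $G$ splits over a finite subgroup $C$. As $G$ is not virtually cyclic, one of the following holds.

* $G=G_1*_CG_2$, with $[G_1:C]\ge2$ and $[G_2:C]\ge3$.
* $G$ is an HNN extension of $G_1$ with stable letter $t$, where $C$ and $tCt^{-1}$ lie in $G_1$ and $[G_1:C]\ge2$.

Fix a finite symmetric generating set of $G$ inside $G_1\cup G_2$, or inside $G_1\cup\{t^{\pm1}\}$. Require it to contain $C$, and to meet at least two right cosets of $C$ in $G_1$ and, in the first case, at least three in $G_2$. Write $|g|$ for word length. Let $r\ge1$ bound the lengths of the $w_j$ and of the displayed generators of $J$.

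For a biset $X$, let $\Delta(X)$ be the quotient graph associated with this splitting. Its edges are the $C\times A$-orbits and its vertices are the $G_i\times A$-orbits. It is connected exactly when $X$ is transitive.

**Step 2: switching.** Let $y\in Y$ and $z\in Z$ be points of two bisets, with the same stabiliser in $C\times A$. Let $\omega$ be the involution of $Y\sqcup Z$ that exchanges $uy$ and $uz$ for $u\in C\times A$, and fixes all other points.

*Switching* at $(y,z)$ produces a new biset on $Y\sqcup Z$. The groups $G_1$ and $A$ act as before. Each $g\in G_2$ acts as $\omega g\omega$ or, in the HNN case, $t$ acts as $t\omega$. In the graph $\Delta$, the two edges exchange their second endpoints. So if $Y$ and $Z$ are transitive and the edge of $z$ is not a bridge, the result is transitive.

Call $z$ *clean* if every $(g,c)\in G\times A$ that fixes $z$ and has $|g|\le6r$ lies in $C\times A$. Put
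$$Z(z,h)=\{(g,c)z:|g|\le h,\ c\in A\}.$$

**Claim.** *Suppose that $z$ is clean and $J$ fixes no point of $Y$. Then switching does not change the set of $J$-fixed points. It also does not change their images under elements of length at most $r$.*

To prove this, put $U_h=Y\cup Z(z,h)$. Define $\pi:U_{3r}\to Y$ as the identity on $Y$, and by $\pi((g,c)z)=(g,c)y$ for $|g|\le 3r$. Cleanness makes $\pi$ well defined, and $\pi\omega=\pi$.

For $1\le h<3r$, the set $U_h$ is $\omega$-invariant. So, in either action, a generator $g$ maps $U_h$ into $U_{h+1}$ and satisfies $\pi(gx)=g\pi(x)$ there, with the original action on the right-hand side. A $J$-fixed point in $U_{2r}$, for either action, would therefore give one in $Y$. Hence there is none. A path of length at most $r$ starting outside $U_{2r}$ never meets the support of $\omega$, so it is unaffected by the switch. This proves the Claim.

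The same proof applies to simultaneous switches at disjoint orbits, if the points $z_j$ are clean and the sets $Z(z_j,3r)$ are disjoint.

**Step 3: adaptors.** Every non-trivial element of $G$ has a centraliser of infinite index. By B. H. Neumann's lemma, finitely many cosets of infinite-index subgroups cannot cover $G$. So there is $g_0$ with $C\cap g_0Cg_0^{-1}=1$.

Choose a normal subgroup $K$ of $G$ inside $K_0$, of large finite index divisible by $d|C|$. By residual finiteness, we may assume that no non-trivial element of $K$ has length at most $6r+1$ or lies in $Cg_0Cg_0^{-1}$.

Let $D\le C\times A$ be a subgroup meeting both factors trivially, and put $Z_D=(G\times A)/KD$. The following properties are immediate from the choice of $K$.

* $Z_D$ is a transitive biset whose degree $[G:K]/|D|$ is divisible by $d$.
* All stabilisers in $G$ equal $K$, so $J$ has no fixed point.
* The base point $z$ is clean, and its stabiliser in $C\times A$ is $D$.
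* The point $g_0z$ has trivial stabiliser in $C\times A$.

Moreover, the edge of $z$ is not a bridge. For $D=1$ the finite graph $\Delta(Z_1)$ is edge-transitive and has minimum degree at least $2$, so it has no bridge. In general, the natural map $\Delta(Z_1)\to\Delta(Z_D)$ sends only the base edge to the base edge, because $CKC=CK$. So a path joining the ends of the base edge and avoiding that edge projects to such a path.

**Step 4: a marker.** Define an action of $B$ on $\Omega=B/K\sqcup\mathbb Z/p$. For $i\ge2$, let $x_i$ act naturally on $B/K$ and by $j\mapsto j+1$ on $\mathbb Z/p$. Let $x_1$ fix $0$ and act naturally on $B/K$, except that the arrow $K\mapsto x_1K$ is replaced by
$$K\mapsto1\mapsto2\mapsto\dots\mapsto p-1\mapsto x_1K.$$
Write $A=\{c_1,\dots,c_a\}$, and let $A$ act on $\Omega\times A$ by left multiplication. Lift the action of $B$ so that the generators preserve the second coordinate, except that $x_1(j,c)=(j+1,cc_j)$ for $1\le j\le a$.

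The induced set $Z=G\times_B(\Omega\times A)$ is a transitive biset. Let $o$ be its point $(0,1)$. Then $w_jo=c_jo$ for each $j$.

*The $J$-fixed points of $Z$ are exactly the points of $Ao$.* Indeed, a coset in $G/B$ fixed by $J$ is fixed by $JK_0=B$. Since $B$ is self-normalising, it is the base coset. In the fibre $\Omega\times A$ over that coset, $x_1$ fixes only $\{0\}\times A$, and all of $J$ fixes this set pointwise.

As $[G:K]$ grows, the labelled Schreier graphs of $Z$ and $Z_1=G/K\times A$ differ in only boundedly many vertices and edges. So all but boundedly many points of $Z$ are clean and have trivial stabiliser in $C\times A$. A $G_1\times A$-orbit containing such a point contains at least two $C\times A$-orbits. A $G_2\times A$-orbit containing one contains at least three.

Hence, if $\Delta(Z)$ has $E$ edges, it has at most $5E/6+O(1)$ vertices. The number of edges outside a spanning tree therefore tends to infinity. The sets $Z(z,6r)$ have bounded size. So we can now fix $K$ and choose points $z_0,\dots,z_l\in Z$ such that:

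* each $z_j$ is clean, with trivial stabiliser in $C\times A$;
* the sets $Z(z_j,3r)$ are disjoint;
* deleting the edges of all the $z_j$ leaves $\Delta(Z)$ connected.

**Step 5: assembly.** Modulo the subgroup generated by its torsion, $N_0$ is free of rank $\alpha d+1$. So $N_0$ has at least $k!^{\alpha d}$ subgroups $N$ of index $k$ that contain all its torsion elements. (Let one basis element act as a fixed $k$-cycle and the others arbitrarily.)

Let $Y_N$ be the biset of the pair $(N,\varphi_0|_N)$. It has degree $kd$ and maps onto $Y_0$, so it has no $J$-fixed point. The stabiliser of its base point in $C\times A$ does not depend on $N$.

Choose $I\subseteq\{1,\dots,l\}$. Switch each of the bisets $Y_N$ and $Y_j$ ($j\in I$), at its base point, with a separate copy of the matching adaptor $Z_D$. By Steps 2 and 3, each resulting biset is transitive, has no $J$-fixed point, and has a point with trivial stabiliser in $C\times A$. Now switch these points simultaneously with $z_0$ and the $z_j$ ($j\in I$).

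The result is a transitive biset $X$. By the Claim, its set of $J$-fixed points is $Ao$, and still $w_jo=c_jo$ for all $j$. The second fact shows that $G$ alone is transitive on $X$. So $\operatorname{Aut}_G(X)$ acts freely on $X$. It preserves the $a$ fixed points of $J$, and it contains $A$. Hence $\operatorname{Aut}_G(X)=A$. Thus the $G$-set $X$ determines a class counted by $f_{G,A}(a\deg X)$.

The degree of $Z$ is divisible by $\delta$, and the degrees of the adaptors are divisible by $d$. So for every large multiple $m$ of $\delta$, we can choose $I$ and $k=m/d+O(1)$ with $\deg X=m$.

Finally, $N$ can be recovered from the $G$-set $X$. To do so, choose an isomorphism $A\to\operatorname{Aut}_G(X)$, boundedly many points at which to undo the switches, and a base point. There are only $m^{O(1)}$ such choices. Therefore
$$f_{G,A}(am)\ge k!^{\alpha d}/m^{O(1)}\ge m^{\alpha m}e^{-O(m)}.$$
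This completes the proof of Theorem C. ∎

## References

[BGK] R. Bottinelli, L. Grave de Peralta, A. Kolpakov, *Telescopic groups and symmetries of combinatorial maps*, Algebr. Comb. 3 (2020), 483–508.

[BL] M. Belolipetsky, A. Lubotzky, *Finite groups and hyperbolic manifolds*, Invent. Math. 162 (2005). Numbering as in arXiv:math/0406607.

[BT] G. Baumslag, T. Taylor, *The centre of groups with one defining relator*, Math. Ann. 175 (1968).

[D] J. D. Dixon, *The probability of generating the symmetric group*, Math. Z. 110 (1969), 199–205.

[DN] M. Drmota, R. Nedela, *Asymptotic enumeration of reversible maps regardless of genus*, Ars Math. Contemp. 5 (2012), 77–97.

[EEK] A. Edmonds, J. Ewing, R. Kulkarni, *Torsion free subgroups of Fuchsian groups and tessellations of surfaces*, Invent. Math. 69 (1982).

[FL] S. Fomin, N. Lulov, *On the number of rim hook tableaux*, J. Math. Sci. 87 (1997).

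[FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[J] G. A. Jones, *Realisation of groups as automorphism groups in categories*, arXiv:1807.00547.

[LS] M. Liebeck, A. Shalev, *Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks*, J. Algebra 276 (2004).

[M1] T. Müller, *Combinatorial aspects of finitely generated virtually free groups*, J. London Math. Soc. 44 (1991).

[M2] T. Müller, *Subgroup growth of free products*, Invent. Math. 126 (1996).

[M3] T. Müller, *Finite group actions and asymptotic expansion of $e^{P(z)}$*, Combinatorica 17 (1997).

[MS] T. Müller, J.-C. Schlage-Puchta, *Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks*, Adv. Math. 213 (2007); arXiv:math/0305260.

[O] T. Ohnishi, *Uniform unicellular dessins d'enfants with trivial automorphism groups*, arXiv:2609.33602.

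[Si] D. Singerman, *Subgroups of Fuchsian groups and finite permutation groups*, Bull. London Math. Soc. 2 (1970).

[SP] J.-C. Schlage-Puchta, *The subgroup growth spectrum of virtually free groups*, arXiv:1105.1297.
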